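\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{algo}{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dt}{\Delta t}
\newcommand{\dx}{\Delta x}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\oP}{\overline{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Positivity-Preserving Relaxation for Every Step Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Izgin, Ranocha and Shu combined Patankar-type methods with relaxation to obtain positive approximations that conserve an entropy. Their relaxation equation is solvable for small step sizes under a non-degeneracy condition. We show that their scheme needs both restrictions, and we remove both by changing the curve along which one relaxes. The new step exists for every step size, is positive, and conserves the linear invariants together with any finite number of $C^1$ invariants. Its error is at most a constant multiple of the baseline error, with a constant independent of the step size and the right-hand side. The only hypothesis is that the gradients of the invariants are independent at the initial value, and we prove that it cannot be dropped. For strictly convex entropies with bounded sublevel sets, a second algorithm has an optimal error bound in the relative entropy, uniformly in the dimension and up to steady states and vanishing components. No such universal bound exists for general invariants.
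\end{abstract}

\section{Introduction}

We study the time discretization of initial-value problems
\begin{equation}\label{eq:ivp}
 u'(t)=f(u(t)),\qquad u(0)=u^0\in\R^d_{>0},
\end{equation}
where $f$ is $C^1$ on $\R^d_{>0}$ and positive data give positive solutions for all $t\ge0$. Vector inequalities are meant componentwise. The problem may have linear invariants, which we collect in a matrix $L\in\R^{n_L\times d}$ of rank $n_L\geq 0$ with $Lf=0$. We call it \emph{conservative} with respect to $\eta\in C^1(\R^d_{>0},\R^m)$ if $\eta'f=0$, and \emph{dissipative} if $m=1$ and $\eta'f\le0$. The main example is a single entropy or energy, $m=1$. In the conservative case we want a method of high order with
\begin{equation}\label{eq:goal}
 u^n>0,\qquad Lu^n=Lu^0,\qquad \eta(u^n)=\eta(u^0)
\end{equation}
for all $n$ and all step sizes.

Each of the following approaches achieves part of this.
\begin{enumerate}
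\item \emph{Modified Patankar (MP) methods} \cite{BDM,KM,OT} are positive and conserve mass for every step size, and they exist for every order. Positivity can also be restored after a step \cite{Sandu,NGSS}. Neither approach conserves a nonlinear $\eta$.
\item \emph{Projection methods} \cite[Section~IV.4]{HLW}, \cite{CHMR,Norton,NV} conserve $\eta$, and several variants keep the linear invariants. They are known to be solvable for small steps.
\item \emph{Relaxation methods} \cite{Ketcheson,RLK} rescale the increment and the step size by a factor $\gamma\approx1$; see \cite{BK} for several invariants. They need small steps and a non-degeneracy condition, and they may lose positivity if $\gamma>1$.
\item \emph{Scaling towards a safe state} \cite{ZS,CHKL} enforces inequalities. In particular, Cai, Hu, Kuang and Lin \cite{CHKL} obtain dissipation of the Gibbs entropy by averaging with the equilibrium. This cannot restore conservation when the entropy has become too small.
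\end{enumerate}
The closest work is that of Izgin, Ranocha and Shu \cite{IRS}, who construct positive relaxation curves for MP schemes. Their main result \cite[Theorem~2]{IRS} gives \eqref{eq:goal} for one $C^2$ functional if $\dt$ is small enough and a non-degeneracy condition holds at the current state. A step without a root has to be rejected.

We remove the restriction on $\dt$ and the non-degeneracy condition. Solvability alone would say little, because $u^n$ itself satisfies the constraints. We therefore also prove error bounds that hold for every step size.
\begin{itemize}
\item Theorem~\ref{thm:main} gives \eqref{eq:goal} for all step sizes, any $m$, and any positive baseline method of order $p\ge1$. The order is retained without bootstrapping, and the time grid is unchanged. The only hypothesis concerns $u^0$ and is strictly weaker than that of \cite{IRS}.
\item Theorem~\ref{thm:convex} treats strictly convex entropies. Measured in the relative entropy, the correction is at most $1+\eps$ times the baseline error for any prescribed $\eps>0$, and typically $\eps=0$.
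\item Theorem~\ref{thm:limits} shows that the hypothesis on $u^0$ cannot be omitted and that a universal constant is impossible without convexity.
\end{itemize}

Section~\ref{sec:prelim} recalls the relaxation of \cite{IRS} and shows how it can fail. Section~\ref{sec:main} contains the algorithms and the three theorems. In Section~\ref{sec:appl} we write out the methods for three test problems of \cite{IRS}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Baseline Methods}

We write $|\cdot|$ for the Euclidean norm and $\varphi_t$ for the flow of \eqref{eq:ivp}, and we set
\[
 P=\{u>0: Lu=Lu^0\},\qquad E=\eta(u^0),\qquad \Sigma=\{u\in P:\eta(u)=E\}.
\]
A \emph{baseline method} is a family of maps $\Phi_{\dt}\colon P\to P$, $\dt>0$. It has order $p\ge1$ if $\Phi_{\dt}-\varphi_{\dt}=\O(\dt^{p+1})$ uniformly on compact subsets of $P$. MP methods for conservative production-destruction systems are examples, with $L=(1,\dots,1)$. Linear invariants that the baseline method does not preserve are counted among the components of $\eta$. Throughout,
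\[
 v=\Phi_{\dt}(u^n)
\]
is the baseline value and $u^{n+1}$ is the corrected value. It should approximate the exact local solution $y=\varphi_{\dt}(u^n)$, which lies in $\Sigma$ if $u^n\in\Sigma$ and the problem is conservative.

\begin{lemma}\label{lem:conv}
Let the baseline method have order $p$ and let all $u^n$ lie in $P$. Suppose there are $C,\delta>0$ and a neighborhood $N$ of $u([0,T])$ such that $|u^{n+1}-y|\le C|v-y|$ whenever $y=\varphi_{\dt_n}(u^n)\in N$ and $|v-y|\le\delta$. Then
\[
 \max_{t_n\le T}|u^n-u(t_n)|=\O(h^p)\qquad\text{as } h=\max_n\dt_n\to0 .
\]
\end{lemma}

\begin{proof}
Shrink $N$ to a closed tube of radius $\rho$ around $u([0,T])$ inside $\R^d_{>0}$, and let $\Lambda$ bound $\|f'\|$ on it. Put $\eps_n=|u^n-u(t_n)|$. If $\eps_n\le\rho/2$ and $h$ is small, Gronwall's lemma gives $y\in N$ and $|y-u(t_{n+1})|\le e^{\Lambda\dt_n}\eps_n$. Hence $\eps_{n+1}\le e^{\Lambda\dt_n}\eps_n+C'\dt_n^{p+1}$. By induction, $\eps_n\le C'Te^{\Lambda T}h^p\le\rho/2$ for small $h$.
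\end{proof}

\subsection{Relaxation for Modified Patankar Schemes}

Let $m=1$ and $p\ge2$. The relaxed values of \cite{IRS} have the form
\[
 u^{n+\gamma}=v+(\gamma-1)\dt\,d_\gamma+\O(\dt^{p+1}),
\]
and one looks for $\gamma>0$ with
\begin{equation}\label{eq:oldrelax}
 \eta(u^{n+\gamma})=\eta(u^n).
\end{equation}
The existence theorem \cite[Theorem~2]{IRS} applies for small $\dt$. It assumes $\eta\in C^2$ and a non-degeneracy condition, which at $\gamma=1$ reads
\begin{equation}\label{eq:nondeg}
 \eta'(v)\,\frac{d_1}{|d_1|}=c_0\dt+\O(\dt^2),\qquad c_0\ne0 .
\end{equation}

Consider a production-destruction system $u_k'=\sum_\nu(p_{k\nu}-d_{k\nu})$ with $p_{k\nu}=d_{\nu k}\ge0$. The relaxed MPRK22(1) scheme is given by $u^{(1)}=u^n$ and
\begin{align*}
 u_k^{(2)}&=u_k^n+\dt\sum_\nu\Bigl(p_{k\nu}(u^n)\frac{u_\nu^{(2)}}{u_\nu^n}-d_{k\nu}(u^n)\frac{u_k^{(2)}}{u_k^n}\Bigr),\\
 u_k^{n+\gamma}&=u_k^n+\frac{\gamma\dt}2\sum_{j=1}^2\sum_\nu\Bigl(p_{k\nu}(u^{(j)})\frac{u_\nu^{n+\gamma}}{\bar\sigma_\nu}-d_{k\nu}(u^{(j)})\frac{u_k^{n+\gamma}}{\bar\sigma_k}\Bigr).
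\end{align*}
Two choices of denominators are proposed in \cite{IRS}:
\[
 \text{(I)}\quad\bar\sigma_k=u_k^{(2)},\qquad\qquad\text{(II)}\quad\bar\sigma_k=(u_k^{(2)})^\gamma(u_k^n)^{1-\gamma}.
\]
The first is their default, and the second starts their bootstrapping. The next result shows that the restrictions in their theorem come from the scheme and not from the proof.

\begin{proposition}\label{prop:fail}
Consider the system $u_1'=-d_{13}$, $u_2'=-d_{23}$, $u_3'=d_{13}+d_{23}$. In each of the following cases it conserves $\eta$.
\begin{enumerate}
\item[(a)] Let $d_{13}=u_1^2$, $d_{23}=u_2$, $\eta=1/u_1+\log u_2$ and $u_1^n=2$. With (I), equation \eqref{eq:oldrelax} has a positive root if and only if $\dt<1/2$.
\item[(b)] Let $d_{13}=u_1^2$, $d_{23}=u_2^2$, $\eta=1/u_1-1/u_2$ and $u_1^n\ne u_2^n$. With (I), it has no positive root for any $\dt>0$.
\item[(c)] Let $d_{13}=d_{23}=u_1u_2$, $\eta=u_1-u_2$ and $u_1^n\ne u_2^n$. With (II), it has no positive root for any $\dt>0$.
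\end{enumerate}
\end{proposition}

\begin{proof}
Write $h=\dt$ and $u=u^n$. For $k=1,2$ the scheme gives
\[
 u_k^{(2)}=\frac{u_k}{1+h\,d_{k3}(u)/u_k},\qquad
 u_k^{n+\gamma}=\frac{u_k}{1+\gamma R_k/\bar\sigma_k},\qquad
 R_k=\frac h2\bigl(d_{k3}(u)+d_{k3}(u^{(2)})\bigr).
\]
With (I) and $d_{k3}=u_k^2$ this becomes
\[
 \frac1{u_k^{n+\gamma}}=\frac1{u_k}+\gamma h\,\chi(hu_k),\qquad \chi(s)=1+\frac{s^2}{2(1+s)}.
\]
Since $\chi$ is strictly increasing for $s>0$, part (b) follows. In (a),
\[
 \eta(u^{n+\gamma})-\eta(u)=\gamma h\,\chi(2h)-\log\bigl(1+\gamma(h+h^2/2)\bigr).
\]
This function of $\gamma$ is strictly convex, vanishes at $0$ and tends to $\infty$. It has a positive root exactly if $\chi(2h)<1+h/2$, that is, if $h<1/2$.

In (c), put $\alpha=\log(1+hu_1)$ and $\beta=\log(1+hu_2)$. Then $\bar\sigma_1=u_1e^{-\gamma\beta}$, $\bar\sigma_2=u_2e^{-\gamma\alpha}$, and $R_1=R_2=R=\frac h2u_1u_2(1+e^{-\alpha-\beta})$. Since $u_k-u_k^{n+\gamma}=\gamma R/(\bar\sigma_k/u_k+\gamma R/u_k)$, equation \eqref{eq:oldrelax} with $\gamma>0$ is equivalent to
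\[
 e^{-\gamma\beta}-e^{-\gamma\alpha}=\gamma R\,\frac{u_1-u_2}{u_1u_2}=\gamma(\sinh\alpha-\sinh\beta).
\]
This says that $\int_\beta^\alpha(\cosh s-e^{-\gamma s})\,ds=0$. But $\alpha$ and $\beta$ are positive and distinct, and the integrand is positive.
\end{proof}

\subsection{Regular States}

We call $u>0$ \emph{regular} if the matrix
\[
 A(u)=\begin{pmatrix}L\\ \eta'(u)\end{pmatrix}
\]
has full row rank. For $m=1$ this means that $u$ is not a critical point of $\eta$ on the plane $u+\ker L$. At a regular state we define
\begin{equation}\label{eq:G}
 G(u)=\diag(u)H(u),\qquad H(u)=A(u)^T\bigl(A(u)\diag(u)A(u)^T\bigr)^{-1}\begin{pmatrix}0\\ I_m\end{pmatrix}.
\end{equation}
Then $LG(u)=0$ and $\eta'(u)G(u)=I_m$. As in the Patankar trick, the factor $\diag(u)$ makes the change of each component proportional to its size.

\begin{lemma}\label{lem:reg}
For a conservative problem, the rank of $A$ is constant along solutions.
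\end{lemma}

\begin{proof}
Differentiating $L\varphi_t(u)=Lu$ and $\eta(\varphi_t(u))=\eta(u)$ gives $A(\varphi_t(u))\varphi_t'(u)=A(u)$, and $\varphi_t'(u)$ is invertible.
\end{proof}

\begin{remark}[Comparison of the hypotheses]\label{rem:weaker}
Condition \eqref{eq:nondeg}, for a direction $d_1\in\ker L$, implies that $u^n$ is regular. Otherwise $\eta'(y)$ vanishes on $\ker L$ by Lemma~\ref{lem:reg}, and the left-hand side of \eqref{eq:nondeg} is $\O(\dt^{p+1})$. The converse is false: in Proposition~\ref{prop:fail} every positive state is regular.
\end{remark}

\section{Unconditional Relaxation Technique}\label{sec:main}

\subsection{Conservative Case: General Invariants}

\paragraph{Preparatory Result.}
Classical relaxation searches the line through $v$ and $u^n$. As $u^n$ lies on $\Sigma$, nothing forces this line to meet $\Sigma$ a second time. We replace $u^n$ by points on the other side of $\Sigma$.

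Let $S$ be the unit sphere of $\R^m$. An \emph{anchor family} is a continuous map $z\colon S\to P$ with
\begin{equation}\label{eq:anchor}
 \omega\cdot\bigl(\eta(z(\omega))-E\bigr)>0\qquad\text{for all }\omega\in S.
\end{equation}
For $m=1$ it is a pair of states with $\eta(z(-1))<E<\eta(z(1))$. Our relaxation equation is
\begin{equation}\label{eq:relax}
 \eta(u^{n+1})=E,\qquad u^{n+1}=z(\omega)+\gamma\bigl(v-z(\omega)\bigr),\qquad \gamma\in(0,1],\ \omega\in S.
\end{equation}

\begin{lemma}\label{lem:anchor}
For every anchor family and every $v\in P$, equation \eqref{eq:relax} has a solution, and each solution lies in $\Sigma$. If $u^0$ is regular, then $z^0(\omega)=u^0+\rho\,G(u^0)\omega$ is an anchor family for all small $\rho>0$.
\end{lemma}

\begin{proof}
The map $\xi\mapsto\eta\bigl(v+|\xi|(z(\xi/|\xi|)-v)\bigr)-E$ extends continuously to the closed unit ball and points strictly outwards on $S$. By Brouwer's fixed point theorem it has a zero $\xi$ with $|\xi|<1$, and we take $\gamma=1-|\xi|$. The solution lies in $P$ because $P$ is convex. The last claim follows from $\eta(z^0(\omega))-E=\rho\omega+o(\rho)$.
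\end{proof}

For $m=1$ and $\eta(v)\neq E$, one takes $\omega=\operatorname{sign}(E-\eta(v))$. Then \eqref{eq:relax} is a scalar equation with a sign change on $[0,1]$, so bisection cannot fail. No linear system depends on $\gamma$.

\begin{algo}\label{alg:general}
Fix the \emph{reserve family} $z^0$ of Lemma~\ref{lem:anchor} once. In each step do the following.
\begin{enumerate}
\item Compute $v=\Phi_{\dt}(u^n)$ and $r=\eta(v)-E$. If $r=0$, accept $u^{n+1}=v$.
\item If $v$ is regular, form the \emph{local family} $z(\omega)=v+2|r|\,G(v)\omega$. Use it if it satisfies $0<z(\omega)<2v$ for all $\omega$ and \eqref{eq:anchor} holds. In all other cases use $z=z^0$.
\item Let $u^{n+1}$ be any solution of \eqref{eq:relax}.
\end{enumerate}
The new time is always $t_{n+1}=t_n+\dt$.
\end{algo}

\paragraph{Main Result.}
For $v>0$ we write $\|a\|_v^2=\sum_k a_k^2/v_k$.

\begin{theorem}\label{thm:main}
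Let \eqref{eq:ivp} be conservative with respect to $\eta\in C^1(\R^d_{>0},\R^m)$, and let $u^0$ be regular.
\begin{enumerate}
\item[(a)] Algorithm~\ref{alg:general} is well defined for every sequence of step sizes, and its iterates satisfy \eqref{eq:goal}.
\item[(b)] Let $N\subset\oP$ be compact. Suppose that $\eta$ has a $C^1$ extension to a neighborhood of $N$ and that $A(y)\diag(y)$ has full row rank for all $y\in N$. (For $N\subset P$ this only says that the points of $N$ are regular.) Then there is a constant $C$, depending only on $N$, $L$, $\eta$ and $z^0$, such that
\begin{equation}\label{eq:quasi}
 |u^{n+1}-y|\le C\,|v-y|\qquad\text{for all } v\in P\text{ and all } y\in N \text{ with }\eta(y)=E.
\end{equation}
Moreover, as $|v-y|\to0$ and uniformly in such $y$, the reserve family is not used, $u^{n+1}$ is uniquely determined, and
\begin{equation}\label{eq:one}
 |u_k^{n+1}-v_k|\le C\,|v-y|\,v_k,\qquad \|u^{n+1}-y\|_v\le(1+o(1))\,\|v-y\|_v .
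\end{equation}
\item[(c)] If the baseline method has order $p\ge1$, then the relaxed method converges with order $p$ on every interval $[0,T]$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) This is Lemma~\ref{lem:anchor}.

(b) On $N$ the matrix $A(u)\diag(u)A(u)^T$ is invertible, since $A(u)\diag(u)^{1/2}$ has full row rank. It stays invertible on a closed $\rho$-neighborhood $N_\rho$ of $N$ on which the extension of $\eta$ is $C^1$. Let $M\ge1$ bound $\|\eta'\|$, $\|G\|$ and $\|H\|$ on $N_\rho$. Put $e=|v-y|$ and
\[
 \theta(e)=M\sup\bigl\{\|\eta'(a)-\eta'(b)\|: a,b\in N_\rho,\ |a-b|\le(1+2M^2)e\bigr\}.
\]
Then $\theta(e)\to0$ as $e\to0$. Choose $\delta>0$ with
\[
 2M^2\delta<1,\qquad (1+2M^2)\delta\le\rho,\qquad \theta(\delta)\le\tfrac14 .
\]
We may assume $r\ne0$, since otherwise $u^{n+1}=v$.

Let first $e\le\delta$, and write $G=G(v)$, $\theta=\theta(e)$. We have $|r|=|\eta(v)-\eta(y)|\le Me$. For $\xi$ in the ball $B=\{|\xi|\le2|r|\}$, the point $v+G\xi$ lies within distance $(1+2M^2)e$ of $y$, and by \eqref{eq:G}
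\begin{equation}\label{eq:rel}
 |(G\xi)_k|\le 2M^2e\,v_k<v_k .
\end{equation}
The map $R(\xi)=\eta(v+G\xi)-E$ satisfies $R(0)=r$ and $\|R'-I_m\|\le\theta$ on $B$. Hence
\begin{equation}\label{eq:R}
 |R(\xi)-r-\xi|\le\theta|\xi| .
\end{equation}
In particular $\omega\cdot R(2|r|\omega)\ge(2-1-2\theta)|r|>0$ for $\omega\in S$. Together with \eqref{eq:rel}, this shows that the local family is used. Thus $u^{n+1}=v+G\xi$ for a zero $\xi\in B$ of $R$. The zero is unique, because $\xi\mapsto\xi-R(\xi)$ is a contraction of $B$ into itself. Now \eqref{eq:rel} is the first bound in \eqref{eq:one}, and $|G\xi|\le2M^2e$ gives \eqref{eq:quasi}.

For the second bound in \eqref{eq:one}, note that $|r-\eta'(v)(v-y)|\le\theta e$. With \eqref{eq:R} we get $\xi=-\eta'(v)(v-y)+\zeta$, where $|\zeta|\le3M\theta e$. Therefore
\[
 u^{n+1}-y=\bigl(I-G\eta'(v)\bigr)(v-y)+G\zeta .
\]
On $\ker L$, the map $G\eta'(v)$ is a projector. It is orthogonal for the inner product of $\|\cdot\|_v$, since $A(v)a=0$ implies $a^T\diag(v)^{-1}G=a^TH(v)=0$. As $v-y\in\ker L$, the first term has norm at most $\|v-y\|_v$. With $\bar v=\max_kv_k$, which is bounded on $N_\rho$, we have $\|G\zeta\|_v\le\bar v^{1/2}M|\zeta|$ and $e\le\bar v^{1/2}\|v-y\|_v$. So the second term has norm at most $3M^2\bar v\,\theta\,\|v-y\|_v$.

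Now let $e>\delta$. If the local family is used, then $|u^{n+1}-v|\le|v|\le|y|+e$. If the reserve family is used, then $|u^{n+1}-y|\le e+\max_\omega|z^0(\omega)-y|$. In both cases $|u^{n+1}-y|\le 2e+C_1\le(2+C_1/\delta)e$, where $C_1$ depends only on $N$ and $z^0$.

(c) By Lemma~\ref{lem:reg}, $u([0,T])$ consists of regular points. Hence so does a compact neighborhood of it in $\R^d_{>0}$. Apply (b) to the intersection of this neighborhood with $P$, and use Lemma~\ref{lem:conv}.
\end{proof}

For small errors, Algorithm~\ref{alg:general} is a weighted version of the standard projection, and that part of the argument is classical \cite{HLW,Norton}. The weights give uniformity near the boundary, and the anchors cover all remaining steps. By Remark~\ref{rem:weaker}, the theorem applies under the hypothesis of \cite[Theorem~2]{IRS}. It also applies to all three cases of Proposition~\ref{prop:fail}.

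\begin{remark}[One constant for all times]
Let $P$ be bounded and let $\eta$ be smooth near the closed orthant. The rank condition in (b) says that $y$ is a regular point of the restriction of $(L,\eta)$ to the open face of the orthant containing $y$. Apply Sard's theorem on each face. It follows that, for almost every regular $u^0$, one can take $N=\{y\in\oP:\eta(y)=E\}$. Then \eqref{eq:quasi} holds in every step with the same constant, however stiff $f$ is and however small the components become.
\end{remark}

\begin{remark}[Anchors without gradients]\label{rem:free}
Let $m=1$, $\eta\in C^2$, $p\ge2$ and $\kappa=\eta''(u^n)(f(u^n),f(u^n))\ne0$. Then anchors can be built from $f$ alone, so they respect all linear invariants automatically. Put
\[
 z_1=u^n+\tau f(u^n),\qquad z_2=u^n+\tau f(z_1).
\]
Differentiating $\eta'f=0$ gives $\eta'f'f=-\kappa$ at $u^n$. Hence $\eta(z_1)-E=\frac12\kappa\tau^2+o(\tau^2)$ and $\eta(z_2)-E=-\frac12\kappa\tau^2+o(\tau^2)$. Start from $\tau=\dt$ and halve $\tau$ until both points are positive and the signs differ. This terminates, so \eqref{eq:relax} is solvable for every $\dt$.

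For small $\dt$ we have $\tau=\dt$ and $z_i-v=\O(\dt^2)$, and \eqref{eq:relax} reads
\[
 (1-\gamma)\bigl(\eta(z_i)-E+\O(\dt^4)\bigr)=-\gamma r=\O(\dt^{p+1}).
\]
Thus $\gamma=1+\O(\dt^{p-1})$ and $u^{n+1}-v=\O(\dt^{p+1})$. In this regime the step is a directional projection in the sense of \cite{CHMR}.
\end{remark}

\subsection{Conservative Case: Strictly Convex Entropies}\label{sec:convex}

The constant in \eqref{eq:quasi} may deteriorate under mesh refinement or near critical points of $\eta$, and $\eta'$ may be unbounded at the boundary. For convex entropies we can avoid all of this. We assume:
\begin{itemize}
\item[(H)] $m=1$, and $\eta|_P$ extends to a continuous convex function $\oP\to(-\infty,\infty]$ that is strictly convex where it is finite and has bounded sublevel sets.
\end{itemize}
The last requirement is automatic if mass is conserved. Let $u_*$ be the minimizer of $\eta$ on $\oP$. If $E=\eta(u_*)$ or $\dim P\le1$, then $\Sigma$ is finite and the solution is constant. We exclude these trivial cases.

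Errors are measured in the relative entropy, or Bregman divergence,
\[
 D(a,b)=\eta(a)-\eta(b)-\eta'(b)(a-b),\qquad a\in\oP,\ b\in P.
\]

\paragraph{The Relaxation Curve.}
Given $v\in P$, let
\[
 \ell(u)=\eta'(v)u,\qquad K=\{u\in\oP:\eta(u)\le E\},\qquad F=\Bigl\{u\in\oP:\ell(u)=\sup_{\oP}\ell\Bigr\}.
\]
The set $K$ is compact, and the face $F$ may be empty. On $\Sigma$, the function $D(\cdot,v)$ equals a constant minus $\ell$. So finding the nearest point of the non-convex set $\Sigma$ amounts to maximizing a linear function. This suggests the curve
\begin{equation}\label{eq:curve}
 c(\gamma)=\argmin_{u\in\oP}\bigl(\eta(u)-\gamma\,\ell(u)\bigr),\qquad c(0)=u_*,\quad c(1)=v,
\end{equation}
defined for those $\gamma\ge0$ for which the minimum is attained. In the examples of Section~\ref{sec:appl} it is explicit.

\begin{algo}\label{alg:convex}
Fix $\eps>0$. In each step compute $v$, and accept it if $\eta(v)=E$. Otherwise determine a point $x$ as follows.
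\begin{enumerate}
\item[(A)] If $F\cap K=\emptyset$, solve $\eta(c(\gamma))=E$ and put $x=c(\gamma)$.
\item[(B)] If $F$ meets $K$ and $F\not\subset K$, take a segment from $F\cap K$ to $F\setminus K$. Let $x$ be its last point in $K$.
\item[(C)] If $\emptyset\ne F\subset K$, consider the points on edges of $\oP$ that have $\eta=E$ and are limits of points of the same edge with $\eta>E$. Let $x$ be one with the largest value of $\ell$.
\end{enumerate}
If $x\in P$, put $u^{n+1}=x$. Otherwise choose an anchor $z\in\oP$ with
\begin{equation}\label{eq:z}
 (\eta(z)-E)(\eta(v)-E)<0,\qquad D(z,v)\le(1+\eps)D(x,v),
\end{equation}
and let $u^{n+1}$ be the point with $\eta=E$ on the segment from $z$ to $v$.
\end{algo}

Case (A) is the ordinary one; see Section~\ref{sec:appl}. The other two are needed to cover every $v$. In (C) there are at most $\binom{d}{n_L+1}$ edges, with at most two candidates on each.

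\paragraph{Main Result for Convex Entropies.}

\begin{theorem}\label{thm:convex}
Let \eqref{eq:ivp} be conservative and assume (H).
\begin{enumerate}
\item[(a)] Algorithm~\ref{alg:convex} is well defined for every step size, and its iterates satisfy \eqref{eq:goal}. Moreover,
\begin{equation}\label{eq:univ}
 D(u^{n+1},v)\le(1+\eps)\,D(y,v)\qquad\text{for all } v\in P,\ y\in\Sigma .
\end{equation}
If $x\in P$, this holds with $\eps=0$, so no correction onto $\Sigma$ is smaller.
\item[(b)] The curve $c$ is defined on an interval, and $\eta(c(\gamma))$ is non-decreasing. In case (A) the point $x$ is unique. If also $x\in P$, then $\gamma>0$ is unique and, for all $y\in P$,
\begin{equation}\label{eq:pyth}
 D(y,x)=\gamma\bigl(D(y,v)-D(x,v)\bigr)+(1-\gamma)\bigl(\eta(y)-E\bigr).
\end{equation}
In particular $D(y,u^{n+1})\le\gamma D(y,v)$ for all $y\in\Sigma$.
\item[(c)] If $\eta\in C^2$ and $\eta''$ is positive definite on $\ker L$ at every point of $P$, then the method converges with the order $p$ of the baseline method.
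\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: the curve.} Suppose $c(\gamma')$ exists and $0\le\gamma<\gamma'$. Then
\[
 \eta-\gamma\ell=\Bigl(1-\frac{\gamma}{\gamma'}\Bigr)\eta+\frac{\gamma}{\gamma'}(\eta-\gamma'\ell)
\]
has bounded sublevel sets, so $c(\gamma)$ exists. It is unique by strict convexity. Adding the two minimality inequalities gives $\ell(c(\gamma'))\ge\ell(c(\gamma))$. Hence
\[
 \eta(c(\gamma'))-\eta(c(\gamma))\ge\gamma\bigl(\ell(c(\gamma'))-\ell(c(\gamma))\bigr)\ge0 .
\]
If the left-hand side vanishes, then $c(\gamma')$ also minimizes $\eta-\gamma\ell$, and so $c(\gamma')=c(\gamma)$.

\emph{Step 2: the point $x$.} Let $\eta(v)\ne E$. We show in each case that $x$ exists, that
\begin{equation}\label{eq:x}
 \eta(x)=E,\qquad \ell(x)\ge\ell(y)\quad\text{for all } y\in\Sigma,
\end{equation}
and that for some $q\in\oP$ the points $z_s=x+s(q-x)$, $0<s\le1$, satisfy the first inequality in \eqref{eq:z}. Note that every $u\in F$ satisfies $\eta(u)\ge\eta(v)+\ell(u)-\ell(v)\ge\eta(v)$. So $\eta(v)>E$ forces case (A).

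\emph{Case (A).} Let $x$ maximize $\ell$ on $K$. Since $\eta(u_*)<E$, Slater's condition holds. Thus there is $\lambda\ge0$ such that $\lambda(\eta(x)-E)=0$ and $x$ maximizes $\ell-\lambda\eta$ on $\{u\in\oP:\eta(u)<\infty\}$. This set is dense in $\oP$, so $\lambda=0$ would give $x\in F\cap K$. Hence $\lambda>0$, $x=c(1/\lambda)$ and $\eta(x)=E$. By Step~1, every root of $\eta(c(\gamma))=E$ gives this same point. If $\eta(v)>E$, take $q=u_*$. If $\eta(v)<E$, take $q\in\oP$ with $\ell(q)>\ell(x)$, which exists because $x\notin F$. Then $\ell(z_s)>\max_K\ell$, so $\eta(z_s)>E$.

\emph{Case (B).} Here $\eta(x)=E$ by continuity, and $x\in F$. Take for $q$ the endpoint of the segment in $F\setminus K$.

\emph{Case (C).} All non-empty sets $\{u\in\oP:\ell(u)\ge t\}$ have the same recession cone. One of them is the bounded set $F$, so all are bounded. In particular the slices $P_t=\{u\in\oP:\ell(u)=t\}$ are polytopes. Let $W$ be the set of points on edges of $\oP$ with $\eta>E$, and let $t^*=\sup_W\ell$. We claim that
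\begin{equation}\label{eq:slice}
 \eta>E\ \text{somewhere on } P_t\quad\Longrightarrow\quad t<t^* .
\end{equation}
Indeed, by convexity some vertex $a$ of $P_t$ has $\eta(a)>E$, and hence $a\notin F$. This $a$ is either a vertex of $\oP$ or an interior point of an edge on which $\ell$ is not constant. Either way, $\ell$ increases strictly from $a$ along some edge. Nearby points of that edge belong to $W$ by continuity, which proves \eqref{eq:slice}.

Since $\dim P\ge2$, each $y\in\Sigma$ is the midpoint of a non-trivial segment in $P_{\ell(y)}$. Strict convexity and \eqref{eq:slice} give $\ell(y)<t^*$. A maximizing sequence in $W$ is bounded, so a subsequence lies on one edge and converges to a point $x$. We have $\ell(x)=t^*$ and $\eta(x)\ge E$, and \eqref{eq:slice} excludes $\eta(x)>E$. So $x$ is a candidate in (C). All candidates lie in $\overline W$, and therefore the selected one has $\ell=t^*$. This gives \eqref{eq:x}. Take $q$ on its edge, on a side from which points of $W$ approach it. Convexity yields $\eta(z_s)>E$.

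\emph{Step 3: the estimate.} By \eqref{eq:x}, $D(x,v)\le D(y,v)$ for all $y\in\Sigma$. This proves (a) if $x\in P$. Otherwise, observe that $D(x,v)>0$ and $D(z_s,v)\to D(x,v)$ as $s\to0$. So $z=z_s$ satisfies \eqref{eq:z} for small $s$. The convex function $\eta-E$ has opposite signs at $z$ and $v$. It therefore has exactly one zero $u^{n+1}$ between them, and this point lies in $P$ because $v$ does. As $D(\cdot,v)$ is convex and vanishes at $v$, we get $D(u^{n+1},v)\le D(z,v)$, and \eqref{eq:univ} follows.

\emph{Step 4: the identity.} If $x=c(\gamma)\in P$, then $\eta'(x)=\gamma\ell$ on $\ker L$. In case (A), $\ell$ does not vanish on $\ker L$, so this determines $\gamma$. Now \eqref{eq:pyth} follows from
\[
 D(y,x)=\eta(y)-E-\gamma\,\ell(y-x),\qquad D(y,v)-D(x,v)=\eta(y)-E-\ell(y-x).
\]

\emph{Step 5: the order.} Let $y\in\Sigma$ range over a compact subset of $P$, and let $|v-y|$ be small. Then $D(y,v)\le C_1|v-y|^2$. Since $D(\cdot,v)$ is convex, there are $c_1,\rho>0$ with $D(u,v)\ge c_1\min\{|u-v|,\rho\}^2$ for all $u\in P$. So \eqref{eq:univ} gives $|u^{n+1}-v|\le C|v-y|$, and Lemma~\ref{lem:conv} applies.
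\end{proof}

\begin{remark}[Bounds in norms]
Suppose $D(a,b)\ge\frac\mu2\|a-b\|^2$ for some norm. Then \eqref{eq:univ} and the triangle inequality give
\begin{equation}\label{eq:norm}
 \|u^{n+1}-y\|\le\bigl(1+\sqrt{1+\eps}\,\bigr)\sqrt{2D(y,v)/\mu}.
\end{equation}
For $\eta=\frac12|u|^2$ this reads $|u^{n+1}-y|\le(1+\sqrt{1+\eps})\,|v-y|$. These bounds do not depend on $f$, $\dt$ or $d$, nor on the distance to the boundary or to $u_*$.
\end{remark}

\begin{remark}[Origin of the ingredients]
Projection onto convex sets with respect to $D$ is due to Bregman \cite{Bregman}. For the Shannon entropy on the probability simplex, projection onto a level set by powers of $v$ is studied in statistics by Girardin and Regnault \cite{GR}. Case (C) is a version of the edge property of linear programs with a reverse convex constraint, due to Hillestad and Jacobsen \cite{HJ}. We are not aware of an earlier use of these ideas for conservative time integration.
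\end{remark}

\subsection{Dissipative Case}

The same curve gives unconditional dissipation. Here it is the usual Bregman projection onto a sublevel set.

\begin{corollary}
Let \eqref{eq:ivp} be dissipative, assume (H), and let $u^n\ne u_*$. Accept $v$ if $\eta(v)\le\eta(u^n)$, and otherwise apply Algorithm~\ref{alg:convex} with $E=\eta(u^n)$. Then, for every $\dt>0$, we have $u^{n+1}\in P$ and $\eta(u^{n+1})\le\eta(u^n)$, and \eqref{eq:univ} holds for $y=\varphi_{\dt}(u^n)$. If a correction is made and $x\in P$, then $D(y,u^{n+1})\le\gamma D(y,v)$ with $\gamma\in(0,1)$.
\end{corollary}

\begin{proof}
If $\eta(v)>E$, we are in case (A), and $\gamma<1$ by monotonicity. Since $y\in K$, we have $\ell(x-y)\ge0$. The minimality of $x=c(\gamma)$ gives $\eta(y)-E\ge\gamma\,\ell(y-x)$. Hence $D(y,v)-D(x,v)\ge(1-\gamma)\ell(x-y)\ge0$, and Step~3 above applies. The last claim follows from \eqref{eq:pyth} and $\eta(y)\le E$.
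\end{proof}

\subsection{Limits of Scalar Relaxation}

One might hope for Theorem~\ref{thm:main} without regularity, or for a universal constant without convexity. Both fail for every method of the following kind, with $m=1$.

A \emph{scalar relaxation method} is a deterministic rule that receives $u^n$ and $\dt$. It evaluates $f$, $\eta$ and any of their derivatives at no more than $Q$ points, chosen adaptively, where $Q$ may depend on $\dt$. It then fixes a locally Lipschitz curve $c\colon I\to\R^d_{>0}$ on an interval $I$, and returns a point of this curve with $\eta=\eta(u^n)$. This covers classical relaxation of explicit methods. It also covers the schemes of \cite{IRS} when the production and destruction terms are computed pointwise from $f$.

\begin{theorem}\label{thm:limits}
Let $d=3$, $n_L=0$ and $\dt>0$.
\begin{enumerate}
\item[(a)] For every scalar relaxation method there is a smooth conservative problem with $u^0=(1,1,1)$ and $u_1(\dt)=e^{\dt}$ for which the curve of the first step contains no point with $\eta=\eta(u^0)$, except possibly $u^0$. For any $k$, the problem can be chosen arbitrarily $C^k$-close, on compact sets, to one fixed problem.
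\item[(b)] Suppose that the curve is defined on a compact interval and is computed only from $u^n$, $v$ and finitely many evaluations of $\eta$ and its derivatives. Then for every $C$ there are a smooth conservative problem in which all states are regular, and $u^n,v>0$, such that every root $u^{n+1}$ on the curve has $|u^{n+1}-y|>C|v-y|$, where $y=\varphi_{\dt}(u^n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We use the coordinates $\log u=(s,w)\in\R\times\R^2$, so that $u^0$ is the origin. Let $g\colon\R^3\to\R^2$ be smooth, with $g(0)=0$ and $g-w$ small in $C^{k+1}(\R^3)$. Put
\[
 \eta=|g|^2,\qquad f=\bigl(1,\,-(\partial_wg)^{-1}\partial_sg\bigr).
\]
The field is bounded, $g'f=0$, and $s(\dt)=\dt$. The fixed problem is $g=w$.

Start with $g=w$ and run the method. Whenever it is about to evaluate at a new point $q\ne0$ with $g(q)=0$, add to $g$ a small bump that is non-zero at $q$ and vanishes near the origin and near all earlier points. No earlier answer changes. We end with a curve $c$ and a finite set $X$, consisting of the origin and the evaluation points, such that $g\neq0$ on $X\setminus\{0\}$.

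The function $\beta=\prod_{q\in X}\exp(-|\cdot-q|^{-2})$ has bounded derivatives, vanishes to infinite order on $X$, and is positive elsewhere. Replacing $g$ by $g-\beta a$, with a small $a\in\R^2$, changes no answer and hence not the curve. A point $c(\tau)\notin X$ is now a root only if $a=g(c(\tau))/\beta(c(\tau))$. These values form a locally Lipschitz image of a subset of $\R$, which is a null set in $\R^2$. Choose $a$ outside it.

(b) Run the rule with $\eta_0(u)=u_1$, $u^n=(1,1,1)$ and $v=(2,1,1)$. Project the curve, the evaluation points and $u^n$ to the last two coordinates. The result is a compact null set, so there is a point $a>0$ outside it with $C|a-(1,1)|<1$. A thin tube around $[\frac12,3]\times\{a\}$ then misses the curve, the evaluation points and $u^n$. Let $\Psi$ be a diffeomorphism supported in this tube with $\Psi(1,a)=(2,a)$.

Let $f_0$ be a smooth field with compact support in $\R^3_{>0}$ and vanishing first component that moves $u^n$ to $(1,a)$ in time $\dt$. Put $\eta=\eta_0\circ\Psi^{-1}$ and $f=\Psi_*f_0$. This problem is conservative, $\eta'$ vanishes nowhere, and $y=(2,a)$. The rule chooses the same curve as before, and $\eta=u_1$ on it. So every root has first component $1$, and $|u^{n+1}-y|\ge1>C|v-y|$.
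\end{proof}

\section{Applications}\label{sec:appl}

We write out the methods for three problems from \cite{IRS}. All statements follow from the results above; we report no numerical experiments.

\subsection{Lotka--Volterra System}

The system $u_1'=2u_1-u_1u_2$, $u_2'=u_1u_2-u_2$ conserves $\eta=u_1-\log u_1+u_2-2\log u_2$. This entropy satisfies (H) with $n_L=0$ and $u_*=(1,2)$. The curve \eqref{eq:curve} is a weighted harmonic mean,
\[
 c_k(\gamma)=\Bigl(\frac{1-\gamma}{u_{*,k}}+\frac{\gamma}{v_k}\Bigr)^{-1},
\]
defined as long as both brackets are positive. Since $K\subset P$, case (A) applies whenever $v\ne u_*$. The relaxation equation then has exactly one positive root for every $\dt$, and \eqref{eq:univ} holds with $\eps=0$.

\subsection{Stratospheric Reaction Problem}

In the scaling of \cite{IRS}, the invariants are the mass $Lu=\sum_ku_k$ and $\eta(u)=b^Tu$ with $b=(0,0,0,0,1,\frac12)^T$. MP schemes preserve only the first. Every positive state is regular, and \eqref{eq:relax} is linear in $\gamma$. With $\bar b=b^Tv/Lv$, the local family gives
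\[
 u_k^{n+1}=v_k\Bigl(1-\frac{r\,(b_k-\bar b)}{\sum_jv_j(b_j-\bar b)^2}\Bigr).
\]
The proofs of Theorem~\ref{thm:main}(a) and (b) do not involve $f$, so they cover this stiff, non-autonomous problem. The rank condition fails only if $b$ is constant on the support of $y$, which forces $E/Lu^0\in\{0,\frac12,1\}$. For positive $u^0$ with $E/Lu^0\ne\frac12$, the bound \eqref{eq:quasi} therefore holds with one constant in all steps, even when species nearly vanish.

\subsection{Linear Advection}

The semidiscretizations in \cite{IRS} conserve the mass $\mathcal M=\dx\sum_ku_k$ and $\eta=\dx\sum_kU(u_k)$, for three entropies that satisfy (H). In each case $U'(0+)=-\infty$, so $c(\gamma)$ is positive. Up to a factor fixed by the mass,
\[
 \begin{array}{ll}
 c_k\propto v_k^{\gamma}&\text{for } U=u\log u-u,\\[2pt]
 c_k\propto\bigl(v_k^{-1/2}+\beta\bigr)^{-2}&\text{for } U=-\sqrt u,\\[2pt]
 c_k\propto\bigl(v_k^{-2}+\beta\bigr)^{-1/2}&\text{for } U=1/u.
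 \end{array}
\]
In the last two lines we use the parameter $\beta$, the multiplier of the mass constraint divided by $\gamma$.

By symmetry, all vertices of the simplex $\oP$ have the same entropy, and it exceeds $E$. Hence case (C) never occurs, and case (B) requires the largest component of $v$ to be attained more than once. Otherwise the correction is one explicit scalar equation with a unique root. For $U=u\log u-u$, Pinsker's inequality and \eqref{eq:norm} with $\eps=0$ then give
\[
 \dx\sum_k|u_k^{n+1}-y_k|\le2\sqrt{2\mathcal M\,D(y,v)}
\]
for all $\dt$ and $\dx$.

\section{Summary and conclusions}

Positivity, linear invariants and nonlinear invariants can be preserved together for every step size, with the order of any positive baseline method. For general invariants it suffices that the initial value is regular, and Theorem~\ref{thm:limits} shows that scalar relaxation cannot do without a hypothesis of this kind. For strictly convex entropies with bounded sublevel sets, the correction is optimal in the relative entropy up to a factor $1+\eps$.

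Some limitations remain. The bounds are relative to the baseline error, so an inaccurate baseline step stays inaccurate. For $m\ge2$, the step with the reserve family rests on Brouwer's theorem, and we give no efficient solver for it. Apart from Remark~\ref{rem:free}, the corrections conserve the linear invariants globally but are not built from local fluxes. A numerical comparison with the schemes of \cite{IRS} remains to be done.

\end{document}
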